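\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Id}{Id}

\title[On degenerate surface energies]{On degenerate surface energies for martensitic phase transitions: uniform scaling laws and a comparison principle}
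\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study multi-well energies whose surface term penalizes only some directional derivatives of the phase indicator. R\"uland, Tissot, Tribuzio and Zillinger proved a lower scaling bound for a family of staircase wells and conjectured that it is sharp. We prove this in all dimensions and for all orders of lamination. More generally, for every finite set of diagonal wells and every boundary datum in its lamination convex hull, we determine the minimal energy up to constants which are \emph{independent of both the singular perturbation parameter and the penalized directions}. The law contains an additional regime, in which laminates tilt in order to avoid the surface energy. For \emph{arbitrary} finite sets of wells, including geometrically linear and \emph{frame-indifferent} models, we show that penalizing one generic directional derivative is equivalent to penalizing the full perimeter.
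\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The length scales of martensitic microstructure result from a competition between elastic energy, which favours fine mixtures of the variants, and surface energy, which opposes them \cite{BJ87,KM94,M99}. Little is known experimentally about the second contribution, and it may depend strongly on the orientation of the interfaces. One therefore wants to know how much of it enters the scaling of the minimal energy.

R\"uland, Tissot, Tribuzio and Zillinger \cite{RTTZ25} studied the extreme case in which only one directional derivative is penalized. For a family of diagonal wells without gauge invariance, they found that generic directions reproduce the isotropic exponents, while degenerate directions change them. In this article we determine the full dependence of the energy on the direction, for all finite sets of diagonal wells. We then show that the statement on generic directions needs neither diagonal wells nor the absence of a gauge.

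Let $d\ge2$, $p\in[1,\infty)$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $\K\subset\R^{d\times d}$ be finite. For $\epsilon>0$ and a subspace $V\neq\{0\}$ of $\R^d$ we consider
\begin{equation}\label{eq:energy}
E_{\epsilon,V}(u,\chi):=\int_\Omega|\nabla u-\chi|^p\,dx+\epsilon\|D_V\chi\|_{TV(\Omega)},
\qquad
\|D_V\chi\|_{TV(\Omega)}:=\sup_{\nu\in V,\ |\nu|=1}\|D_\nu\chi\|_{TV(\Omega)}.
\end{equation}
Given a boundary datum $F\in\R^{d\times d}$, we set
\[
\E(\epsilon,V):=\inf\big\{E_{\epsilon,V}(u,\chi):\ u-Fx\in W^{1,p}_0(\Omega;\R^d),\ \chi\in L^\infty(\Omega;\K)\big\}.
\]
For $p=2$ and $V=\R\nu$ this is the energy of \cite{RTTZ25}. A sum of directional variations over a fixed finite set of directions is equivalent to $\|D_V\chi\|_{TV(\Omega)}$, with $V$ their span. Denoting the orthogonal projection onto $V$ by $P_V$, we write
\[
\sigma_j:=|P_Ve_j|\in[0,1],\qquad\text{so that }\sigma_j=|\nu_j|\text{ if }V=\R\nu,\ |\nu|=1.
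\]

\subsection{The staircase wells}
For $2\le N\le d+1$ let $\K_N:=\{A_1,\dots,A_N\}$, where
\[
A_1:=0,\qquad A_{j+1}:=\Lambda_j(1),\qquad \Lambda_j(t):=\diag(\tfrac12,\dots,\tfrac12,t,0,\dots,0),
\]
with $t$ in the $j$-th position. The laminates of order $\ell\in\{1,\dots,N-1\}$ form the open segment $\K_N^\ell:=\Lambda_\ell((0,1))$. For $p=2$, $\Omega=(0,1)^d$ and $F\in\K_N^\ell$ it is shown in \cite[Theorem 2]{RTTZ25} that
\begin{equation}\label{eq:old}
\E(\epsilon,\R\nu)\ge c\sum_{j=1}^{\ell}(\epsilon|\nu_j|)^{\frac{2}{\ell-j+3}}\qquad\text{for }0<\epsilon<\epsilon_0(d,F,\ell,\nu).
\end{equation}
The matching upper bound is proved there for $d=2$ and is conjectured in general. Our first result settles this and removes the restriction on $\epsilon$.

\begin{thm}\label{thm:stair}
Let $\K=\K_N$ and $F\in\K_N^\ell$. There is $C=C(\Omega,p,N,F)>0$ such that for all $\epsilon>0$ and all $V$
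\[
C^{-1}\E(\epsilon,V)\le\sum_{j=1}^{\ell}\min\Big\{\sigma_j^p,\ (\epsilon\sigma_j)^{\frac{p}{p+\ell-j+1}}\Big\}\le C\,\E(\epsilon,V).
\]
\end{thm}

\begin{rmk}
For $\sigma_j>0$, the $j$-th minimum equals its second entry exactly when $\epsilon\le\sigma_j^{p+\ell-j}$. Thus \eqref{eq:old} is sharp, including its dependence on $\nu$. The first entry is the elastic cost of tilting an arbitrarily fine laminate with normal $e_j$ until its interfaces are parallel to $V$. For instance, for $\ell=1$ and $p=2$ the energy is of order $\min\{\nu_1^2,(\epsilon|\nu_1|)^{2/3}\}$. In particular, the threshold $\epsilon_0$ in \eqref{eq:old} cannot in general be chosen independently of $\nu$.
\end{rmk}

\subsection{Arbitrary diagonal wells}
We identify diagonal matrices with points of $\R^d$ and write $[d]:=\{1,\dots,d\}$. For general diagonal wells a datum can be reached by several hierarchies of laminates, and the best one depends on $\epsilon$ and $V$. We record the deepest level $m_j$ at which a hierarchy uses the direction $e_j$.

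\begin{defi}\label{def:hulls}
Let $\K$ be a finite set of diagonal matrices and let $J,Z\subset[d]$.
\begin{enumerate}
\item A \emph{$J$-box} is a set $\prod_{j=1}^d[a_j,b_j]$ with $a_j\le b_j$ for all $j$ and $a_j=b_j$ for $j\notin J$. For $S\subset\R^d$, let $\B_J(S)$ be the union of the $J$-boxes all of whose vertices lie in $S$. We write $\B:=\B_{[d]}$.
\item Two wells belong to the same \emph{$Z$-class} if their $j$-th entries agree for all $j\notin Z$. Let $\Rel_Z$ be the union of the quasiconvex hulls of the $Z$-classes.
\item For $m\in(\N_0\cup\{\infty\})^d$ let $J_k:=\{j:m_j\ge k\}$ and
\[
\K[m]:=\B_{J_1}\circ\dots\circ\B_{J_n}(\Rel_{J_\infty}),
\]
where $n\in\N$ is any upper bound for the finite entries of $m$.
\end{enumerate}
\end{defi}

The cost of using a direction down to level $k$ is
\[
\phi_0:=0,\qquad \phi_k(\epsilon,\sigma):=\min\big\{\sigma^p,(\epsilon\sigma)^{\frac p{p+k}}\big\}\quad(k\in\N),\qquad\phi_\infty(\epsilon,\sigma):=\sigma^p.
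\]
For $F\in\K^{qc}=\K[(\infty,\dots,\infty)]$ we define
\begin{equation}\label{eq:Phi}
\Phi(\epsilon,V):=\min\Big\{\sum_{j=1}^d\phi_{m_j}(\epsilon,\sigma_j):\ F\in\K[m]\Big\}.
\end{equation}
By Lemma \ref{lem:hulls}, only finitely many $m$, determined by $\K$ and $F$, compete in this minimum.

\begin{thm}\label{thm:diag}
Let $\K$ be any finite set of diagonal matrices.
\begin{enumerate}
\item If $F\in\K^{lc}$, there is $C=C(\Omega,p,\K,F)>0$ such that for all $\epsilon>0$ and all $V$
\[
C^{-1}\Phi(\epsilon,V)\le\E(\epsilon,V)\le C\,\Phi(\epsilon,V).
\]
\item If $F\in\K^{qc}$, the upper bound remains valid. Moreover, for each $M\in\N$ there is $c=c(\Omega,p,\K,F,M)>0$ such that for all $\epsilon>0$ and all $V$
\[
\E(\epsilon,V)\ge c\min\big\{\Phi(\epsilon,V),\epsilon^{\frac p{p+M}}\big\}.
\]
\end{enumerate}
\end{thm}

For fixed $V$, this describes the effect of degenerate directions on the exponent. The wells are first relaxed in the unpenalized directions, possibly by laminates of infinite order. Every subsequent level counts, whether or not its direction is penalized.

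\begin{cor}\label{cor:fixed}
Let $\K$ be as in Theorem \ref{thm:diag}, let $F\in\K^{qc}$, and fix $V$. Let $Z:=\{j:e_j\perp V\}$ and $n:=\inf\{k\in\N_0:F\in\B^k(\Rel_Z)\}$. For $\epsilon\in(0,1)$, with constants which may depend on $V$, the following hold. If $n=0$, then $\E(\epsilon,V)=0$. If $1\le n<\infty$, then $\E(\epsilon,V)\sim\epsilon^{p/(p+n)}$. If $n=\infty$, then $\E(\epsilon,V)\ge c_\alpha\epsilon^\alpha$ for every $\alpha>0$.
\end{cor}

Part (1) of Theorem \ref{thm:diag} does not extend to all of $\K^{qc}$. For the Tartar square and $F\in\K^{qc}\setminus\K$ one has $\Phi\sim1$, while the energy tends to zero with $\epsilon$. We do not determine the subalgebraic rate in the case $n=\infty$.

\subsection{Arbitrary wells and gauge invariances}
We now drop the assumption that the wells are diagonal. We consider the three standard models below. In each of them, $\kappa_\nu(A)$ describes how the well $A$ deforms a fibre in direction $\nu$.
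\begin{enumerate}
\item[(a)] \emph{No gauge:} $W(X,A):=|X-A|^p$ and $\kappa_\nu(A):=A\nu$.
\item[(b)] \emph{Geometrically linear theory:} the wells are symmetric, $W(X,A):=|\frac12(X+X^T)-A|^p$ and $\kappa_\nu(A):=\nu\cdot A\nu$.
\item[(c)] \emph{Frame-indifferent theory:} the wells are symmetric and positive definite, $W(X,A):=\dist^p(X,SO(d)A)$ and $\kappa_\nu(A):=|A\nu|$.
\end{enumerate}
For $u\in W^{1,p}(\Omega;\R^d)$ let
\[
I^\nu_\epsilon(u):=\inf_{\chi\in L^\infty(\Omega;\K)}\Big(\int_\Omega W(\nabla u,\chi)\,dx+\epsilon\|D_\nu\chi\|_{TV(\Omega)}\Big),
\]
and define $I^{\rm iso}_\epsilon(u)$ in the same way with $D\chi$ in place of $D_\nu\chi$.

\begin{thm}\label{thm:comp}
Let $\Omega=(0,1)^d$, let $\K$ be any finite set of wells in one of the models (a)--(c), and let $\nu\in\mathbb S^{d-1}$. There is $C=C(d,p,\K,\nu)>0$ such that the following hold for all $\epsilon>0$.
\begin{enumerate}
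\item For all $u\in W^{1,p}(\Omega;\R^d)$ and $\chi\in L^\infty(\Omega;\K)$ there is $\tilde\chi\in L^\infty(\Omega;\K)$ with
\[
\int_\Omega W(\nabla u,\tilde\chi)\,dx+\epsilon\|D(\kappa_\nu\circ\tilde\chi)\|_{TV(\Omega)}
\le C\Big(\int_\Omega W(\nabla u,\chi)\,dx+\epsilon\|D_\nu\chi\|_{TV(\Omega)}\Big).
\]
\item For all $\nu$ outside a closed null set, $\kappa_\nu$ is injective on $\K$. Whenever it is,
\begin{equation}\label{eq:equiv}
I^\nu_\epsilon(u)\le I^{\rm iso}_\epsilon(u)\le C\,I^\nu_\epsilon(u)\qquad\text{for all }u\in W^{1,p}(\Omega;\R^d).
\end{equation}
\item Suppose that $d=2$ or that the wells are pairwise compatible. If $\kappa_\nu$ is not injective on $\K$, then there is $u$ with $I^\nu_\epsilon(u)=0<I^{\rm iso}_\epsilon(u)$.
\end{enumerate}
\end{thm}

Here two wells are compatible if they can form a stress-free planar interface. Since \eqref{eq:equiv} holds for each deformation separately, it transfers isotropic scaling laws to the anisotropic energy under any boundary condition or load.

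For the cubic-to-tetragonal wells $\eta_1\Id+(\eta_2-\eta_1)e_j\otimes e_j$, $j=1,2,3$, $\eta_1\ne\eta_2$, in model (b) or (c), the equivalence \eqref{eq:equiv} holds if and only if $|\nu_1|,|\nu_2|,|\nu_3|$ are distinct. For the Tartar square it holds for every $\nu$. Hence the bounds of the form $\exp(-C|\log\epsilon|^{1/2})$ from \cite{Ma26} remain valid with any single directional derivative.

\subsection{Main ideas}
Suppose that the energy is much smaller than $\delta^p$. For the lower bound in Theorem \ref{thm:diag}, we average $\chi$ over nested grids of sizes $\delta,\delta^2,\dots$. Within a cube of one grid, the distribution of the averages on the next grid is almost a product measure. This produces the boxes of Definition \ref{def:hulls}. If $\sigma_j\ge\delta$, a difference quotient of $u_j$ along $V$ shows that $\chi_{jj}$ does not oscillate below a certain scale.

For the upper bound, branching down to the boundary loses a logarithm, since each generation of inclined interfaces costs surface energy of order $\epsilon$. We stop branching once the slopes reach the angle between the interfaces and $V$, and use tilted, $V$-invariant microstructures from there on.

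Theorem \ref{thm:comp} rests on a rigidity property. If $\chi$ is constant along $\nu$, then $u$ and its translates along $\nu$ have the same strain. They therefore differ by a gauge transformation, and this forces $\kappa_\nu\circ\chi$ to be constant. A stopping-time argument makes this quantitative.

\subsection{Relation to the literature}
Branching constructions and one-directional surface energies go back to Kohn and M\"uller \cite{KM94}. Isotropic scaling laws for staircase wells with $p=2$ are due to R\"uland and Tribuzio \cite{RT23}, building on their analysis of the Tartar square \cite{RT22}. See \cite{MR25} for linearized elasticity. We borrow from \cite{RT23} the nesting of branched patterns and the lifting of a planar pattern to higher dimensions. Two-well constructions in general domains are given in \cite{CM26}. The closest work to ours is \cite{RTTZ25}, whose lower bounds use Fourier multipliers and polynomial relations between the entries of $\chi$.

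Real-space lower bounds for second order laminates with three wells were obtained by Lorent \cite{L01} and, for all $p$ and isotropic surface energy, by Hofmann, Machill and R\"uland \cite{HMR26}. Our nested grids are a real-space counterpart of the cone reduction in \cite{RT22,RT23}. Their use for almost diagonal gradients is related to M\"uller's Haar basis argument \cite{M99b}.

The passage from qualitative to quantitative rigidity by a covering argument was used for incompatible wells by De Lellis and Sz\'ekelyhidi \cite{DLS06} and by Ball and James \cite{BJ15}. Davoli and Friedrich \cite{DF20} proved a frame-indifferent two-well rigidity estimate with a different anisotropic penalization, which acts on second derivatives. In model (c) we use a Liouville-type theorem of Lorent \cite{L13}.

\subsection{Outline of the article}
Section \ref{sec:prelim} collects facts on hulls and two compactness lemmas. Theorems \ref{thm:stair} and \ref{thm:diag} are proved in Section \ref{sec:diag}. Section \ref{sec:comp}, which does not depend on Section \ref{sec:diag}, contains the proof of Theorem \ref{thm:comp}.

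\section{Preliminaries}\label{sec:prelim}

All cubes are open and have sides parallel to the axes. The side length of a cube $Q$ is $\ell_Q$.

\subsection{Directional derivatives}
The variation $\|D_\nu f\|_{TV(\Omega)}$ is the integral of the one-dimensional variations of $f$ on the lines parallel to $\nu$ \cite[Theorem 3.103]{AFP00}. In particular,
\begin{equation}\label{eq:shift}
\|f(\cdot+h\nu)-f\|_{L^1(U)}\le h\|D_\nu f\|_{TV(\Omega)}\qquad\text{if }U+[0,h]\nu\subset\Omega.
\end{equation}

\subsection{On the hulls}
Recall that $\K^{lc}=\bigcup_\ell\K^{(\ell)}$, where $\K^{(0)}=\K$ and $\K^{(\ell)}$ arises from $\K^{(\ell-1)}$ by adding all segments between rank-one connected points. We use the following standard properties of the quasiconvex hull of a compact set $L$, see \cite[Section 4]{M99}.
\begin{enumerate}
\item[(Q1)] $L^{qc}$ is compact, lamination convex and contained in the convex hull of $L$. A linear combination of minors which vanishes on $L$ vanishes on $L^{qc}$.
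\item[(Q2)] If $B\in L^{qc}$ and $\eta>0$, there is $\varphi\in C_c^\infty((0,1)^d;\R^d)$ with $\int_{(0,1)^d}\dist^p(B+\nabla\varphi,L)\,dx\le\eta$.
\item[(Q3)] If $\nabla u_i\rightharpoonup\nabla u$ and $\dist(\nabla u_i,L)\to0$ in $L^1$, then $\nabla u\in L^{qc}$ a.e.
\end{enumerate}
From here until the end of Section \ref{sec:diag}, the wells are diagonal.

\begin{lem}\label{lem:hulls}
The set $\Rel_Z$ is compact, increases with $Z$ and satisfies $\B_Z(\Rel_Z)=\Rel_Z$. The set $\K[m]$ is a compact subset of $\K^{qc}$, does not depend on $n$ and increases with $m$. Moreover, $\K^{(\ell)}\subset\K[(\ell,\dots,\ell)]$. Finally, for $F\in\K^{qc}$ the set $\{m:F\in\K[m]\}$ has finitely many minimal elements, and the minimum in \eqref{eq:Phi} is attained at one of them.
\end{lem}

\begin{proof}
Two diagonal matrices are rank-one connected if and only if they differ in exactly one entry. Hence a lamination convex set contains every box whose vertices it contains, and $\K^{(\ell)}\subset\B^\ell(\K)$. The hulls of distinct $Z$-classes lie in distinct translates of $\operatorname{span}\{e_j:j\in Z\}$. So the vertices of a $Z$-box, if they lie in $\Rel_Z$, belong to a single hull. This gives $\B_Z(\Rel_Z)=\Rel_Z$. The operation $\B_J(S)$ preserves compactness and is monotone in $J$ and $S$, and the claims on $\K[m]$ follow.

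Every subset of $(\N_0\cup\{\infty\})^d$ has finitely many minimal elements (Dickson's lemma), because every sequence in it has a componentwise nondecreasing subsequence. It remains to note that $\phi_k(\epsilon,\sigma)$ is nondecreasing in $k$ for $\sigma\in[0,1]$.
\end{proof}

\subsection{Two compactness lemmas}

\begin{lem}\label{lem:product}
Let $S\subset\R^d$ be compact and nonempty, let $R$ be a box, $J\subset[d]$ and $\eta>0$. There is $C_\eta$ such that every product probability measure $\mu=\mu_1\otimes\dots\otimes\mu_d$ on $R$, with barycentre $\bar\mu$, satisfies
\[
\dist(\bar\mu,\B_J(S))\le\eta+C_\eta\int\Big(\dist(y,S)+\sum_{j\notin J}|y_j-\bar\mu_j|\Big)\,d\mu(y).
\]
\end{lem}

\begin{proof}
Otherwise, weak compactness yields a product measure for which the integral vanishes and the left-hand side is at least $\eta$. Then $\prod_j\operatorname{supp}\mu_j\subset S$, and $\mu_j$ is a Dirac mass for $j\notin J$. Thus $\prod_j[\min\operatorname{supp}\mu_j,\max\operatorname{supp}\mu_j]$ is a $J$-box with vertices in $S$. It contains $\bar\mu$, which is a contradiction.
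\end{proof}

\begin{lem}\label{lem:terminal}
Let $Z\subset[d]$ and $\eta>0$. There is $C_\eta$ such that for all cubes $Q$, all $u\in W^{1,1}(Q;\R^d)$ and all $\chi\in L^\infty(Q;\K)$, with mean $\bar\chi$,
\[
\dist(\bar\chi,\Rel_Z)\le\eta+C_\eta\fint_Q\Big(|\nabla u-\chi|+\sum_{j\notin Z}|\chi_{jj}-\bar\chi_{jj}|\Big)\,dx.
\]
\end{lem}

\begin{proof}
By scaling, let $Q=(0,1)^d$. If the claim fails, there are $(u_i,\chi_i)$ for which the integral tends to zero while $\dist(\bar\chi_i,\Rel_Z)\ge\eta$. Along a subsequence, the entries of $\chi_i$ with index outside $Z$ converge in $L^1$ to constants. Hence $\dist(\nabla u_i,L)\to0$ in $L^1$ for some $Z$-class $L$. We may also assume that $\chi_i$ and $\nabla u_i$ converge weakly in $L^1$ to a gradient $\nabla u$.

By (Q3), $\nabla u\in L^{qc}$ a.e. Since $\nabla u$ is diagonal, its $j$-th entry depends only on $x_j$. So its distribution is a product measure supported in $L^{qc}$. As in the previous proof, its barycentre $\lim\bar\chi_i$ lies in $\B(L^{qc})=L^{qc}\subset\Rel_Z$, a contradiction.
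\end{proof}

\section{Diagonal wells -- Proofs of Theorems \ref{thm:stair} and \ref{thm:diag}}\label{sec:diag}

\subsection{The lower bound}
We work with sequences and suppress their index.

\begin{prop}\label{prop:lower}
Fix a diagonal matrix $F$ and $m\in(\N_0\cup\{\infty\})^d$. Consider a sequence $(\delta,V,u,\chi)$ with $\delta^{-1}\in\N$, $u-Fx\in W_0^{1,1}(\Omega;\R^d)$ and $\chi\in L^\infty(\Omega;\K)$. Assume that $\|\nabla u-\chi\|_{L^1(\Omega)}=o(\delta)$ and that
\begin{equation}\label{eq:hyp}
\sigma_j\ge\delta,\qquad\|D_V\chi\|_{TV(\Omega)}=o(\sigma_j\delta^{-m_j-1})\qquad\text{whenever }m_j<\infty.
\end{equation}
Then $F\in\K[m]$.
\end{prop}

\begin{proof}
After a fixed translation and dilation, we may assume that $(-1,3)^d\subset\Omega$. By density, we may assume that $v:=u-Fx\in C_c^\infty(\Omega;\R^d)$. Let $n$ and $J_k$ be as in Definition \ref{def:hulls}, and put
\begin{equation}\label{eq:Sk}
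S_{n+1}:=\Rel_{J_\infty},\qquad S_k:=\B_{J_k}(S_{k+1})\quad(1\le k\le n),
\end{equation}
so that $S_1=\K[m]$.

\emph{Step 1: Choice of the grids.} Let
\[
f_j(t):=\int_{\{x_j=t\}}\sum_{i\ne j}|\p_iv_j|\,d\mathcal H^{d-1}.
\]
As $F$ and $\chi$ are diagonal, $\int_\R f_j\,dt=o(\delta)$. By averaging over $y\in(0,1)^d$, we find $y$ such that
\begin{equation}\label{eq:grid}
\delta^k\sum_{t\in y_j+\delta^k\Z}f_j(t)=o(\delta)\qquad\text{for all }j\in[d],\ 1\le k\le n+1.
\end{equation}
Divide $Q_0:=y+(0,1)^d$ into cubes of side $\delta^k$. Let $\Av_k$ denote averaging over these cubes, and set $\chi^k:=\Av_k\chi$. Below, $\|\cdot\|$ is the norm of $L^1(Q_0)$.

By Poincar\'e's inequality on hyperplanes, $\int_{\{x_j=t\}}|v_j|\,d\mathcal H^{d-1}\le Cf_j(t)$. Integrating $\p_jv_j$ over each cube of side $\delta$, we get $\|\Av_1\p_jv_j\|\le C\sum_{t\in y_j+\delta\Z}f_j(t)\to0$. Hence
\begin{equation}\label{eq:top}
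\|\chi^1-F\|\to0.
\end{equation}

\emph{Step 2: Product structure.} Let $1\le k\le n$ and $j\in[d]$. Cut each grid cube of side $\delta^k$ into slabs of thickness $\delta^{k+1}$ orthogonal to $e_j$. Let $\psi^k_j$ be the function obtained by averaging $\chi_{jj}$ over these slabs, and let $\psi^k:=(\psi_1^k,\dots,\psi_d^k)$. On each such cube, $\psi_j^k$ depends only on $x_j$. So the distribution of $\psi^k$ on the cube is a product measure with barycentre $\chi^k$. We claim that
\begin{equation}\label{eq:prod}
\|\chi^{k+1}-\psi^k\|\to0.
\end{equation}
In the $j$-th entry we may replace $\chi_{jj}$ by $F_{jj}+\p_jv_j$. Write a slab as $(t,t+\delta^{k+1})\times Q'$, with $x_j$ as the first coordinate, and let $g:=v_j(t+\delta^{k+1},\cdot)-v_j(t,\cdot)$. On this slab, the $L^1$ distance between $\Av_{k+1}\p_jv_j$ and the slab average of $\p_jv_j$ is at most
\[
\int_{Q'}\Big|g-\fint_{Q'}g\Big|\le C\delta^k\int_{Q'}|\nabla g|.
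\]
The sum over all slabs is at most $C\delta^k\sum_{t\in y_j+\delta^{k+1}\Z}f_j(t)$. This tends to zero by \eqref{eq:grid}.

\emph{Step 3: Use of the surface energy.} We claim that
\begin{equation}\label{eq:freeze}
\|\chi_{jj}-\chi_{jj}^k\|\to0\qquad\text{if }m_j<k\le n+1.
\end{equation}
Let $\nu:=P_Ve_j/\sigma_j$. This is a unit vector in $V$ with $\nu\cdot e_j=\sigma_j$. Set
\[
r:=\delta^{m_j+1},\qquad h:=r/\sigma_j\le1,\qquad w:=r^{-1}\big(u_j(\cdot+h\nu)-u_j\big).
\]
We have $\p_\nu u_j=\sigma_j\chi_{jj}+((\nabla u-\chi)\nu)_j$. Integrating this along $\nu$ and using \eqref{eq:shift} gives
\[
\|w-\chi_{jj}\|\le h\|D_V\chi\|_{TV(\Omega)}+\sigma_j^{-1}\|\nabla u-\chi\|_{L^1(\Omega)}.
\]
Differentiating $w$ and using \eqref{eq:shift} gives
\[
r\|\nabla w\|\le h\|D_V\chi\|_{TV(\Omega)}+2\|\nabla u-\chi\|_{L^1(\Omega)}.
\]
Both right-hand sides tend to zero by our assumptions. Since $\delta^k\le r$, Poincar\'e's inequality yields $\|w-\Av_kw\|\le Cr\|\nabla w\|$, and \eqref{eq:freeze} follows.

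\emph{Step 4: Iteration.} We show by downward induction that $\|\dist(\chi^k,S_k)\|\to0$. For $k=n+1$, apply Lemma \ref{lem:terminal} with $Z=J_\infty$ on each grid cube of side $\delta^{n+1}$, sum, use \eqref{eq:freeze}, and let $\eta\to0$. For $k\le n$, Lemma \ref{lem:product} on each grid cube of side $\delta^k$ gives
\[
\|\dist(\chi^k,S_k)\|\le\eta+C_\eta\Big(\|\dist(\psi^k,S_{k+1})\|+\sum_{j:\,m_j<k}\|\psi_j^k-\chi_{jj}^k\|\Big).
\]
The bracket tends to zero by the induction hypothesis, \eqref{eq:prod} and \eqref{eq:freeze}. As $\eta$ is arbitrary, the induction is complete. The case $k=1$ and \eqref{eq:top} give $F\in S_1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:diag}]
Suppose that the lower bound in (2) fails for some $M$. Then there is a sequence with $E_{\epsilon,V}(u,\chi)=o(\Psi)$, where $\Psi:=\min\{\Phi,\epsilon^{p/(p+M)}\}\in(0,d]$. Choose $\delta$ with $\delta^{-1}\in\N$ such that
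\[
E_{\epsilon,V}(u,\chi)=o(\delta^p),\qquad\delta^p=o(\Psi).
\]
In particular, $\epsilon\ge\delta^{p+M}$ eventually. If $\sigma_j\le\delta$, set $m_j:=\infty$. Otherwise, let $m_j$ be the least $k\in\N_0$ with $\epsilon\sigma_j>\delta^{p+k+1}$. In this case $m_j\le M$. Passing to a subsequence, we may thus assume that $m$ is constant.

By H\"older's inequality, $\|\nabla u-\chi\|_{L^1(\Omega)}=o(\delta)$. The bound $\|D_V\chi\|_{TV(\Omega)}=o(\delta^p/\epsilon)$ gives \eqref{eq:hyp}. Hence $F\in\K[m]$ by Proposition \ref{prop:lower}. On the other hand, the definition of $m_j$ implies $\phi_{m_j}(\epsilon,\sigma_j)\le\delta^p$ for every $j$. So $\Phi\le d\delta^p=o(\Phi)$, a contradiction.

If $F\in\K^{(\ell)}$, then $\Phi\le d\epsilon^{p/(p+\ell)}$ by Lemma \ref{lem:hulls}. The lower bound in (1) follows by taking $M=\ell$.
\end{proof}

\subsection{The upper bound}
No constant in this subsection depends on $\epsilon$ or $V$. We write $\sigma_J:=\max_{j\in J}\sigma_j$ and $\sigma_\emptyset:=0$.

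We use an auxiliary problem in which every $A\in\K^{qc}$ is allowed as a phase, at the cost
\[
\pi(A):=\min\{\sigma_Z^p:\ A\in\Rel_Z\}\le1.
\]
Call $\xi:\R^d\to\R^{d\times d}$ \emph{polyhedral} if it is a finite linear combination of indicator functions of bounded convex polytopes. If $\mathcal J_\xi$ is its jump set and $n_\xi$ the normal, set
\[
\mathcal S_V(\xi):=\int_{\mathcal J_\xi}|P_Vn_\xi|\,d\mathcal H^{d-1}.
\]
This quantity is subadditive in $\xi$. For $A\in\K^{qc}$ and a bounded open set $U$, let
\[
G_\epsilon(A,U):=\inf\Big\{\int_U\big(|\nabla v-\xi|^p+\pi(A+\xi)\big)\,dx+\epsilon\,\mathcal S_V(\xi)\Big\}.
\]
The infimum is taken over Lipschitz maps $v:\R^d\to\R^d$ and polyhedral $\xi$, both vanishing a.e.\ outside $U$, with $A+\xi\in\K^{qc}$ a.e. We write $G_\epsilon(A):=G_\epsilon(A,(0,1)^d)$. Testing with $(0,0)$ and rescaling give
\begin{equation}\label{eq:trivial}
G_\epsilon(A)\le\pi(A),\qquad G_\epsilon(A,Q)=|Q|\,G_{\epsilon/\ell_Q}(A)\quad\text{for cubes }Q.
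\end{equation}

\begin{lem}[Tilting]\label{lem:tilt}
For $F\in\K^{qc}$ we have $\E(\epsilon,V)\le C\,G_\epsilon(F,\Omega)$.
\end{lem}

\begin{proof}
Let $(v,\xi)$ be admissible and let $\eta\in(0,1)$. Up to a null set, $\Omega$ is a finite disjoint union of open sets $U_B$, one for each value $B$ of $F+\xi$. Fix $B$. Choose $Z$ and a $Z$-class $L$ with $B\in L^{qc}$ and $\pi(B)=\sigma_Z^p$. Take $\varphi$ from (Q2) and extend it periodically. Then $\int_{(0,1)^d}|\nabla\varphi|^p\le C$. Let $\zeta$ be a periodic Borel map such that $\zeta(y)$ is a point of $L$ nearest to $B+\nabla\varphi(y)$.

Let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{e_j:j\in Z\}$, and set $T:=\Pi(\Id-P_V)$. Then $T$ vanishes on $V$, and $|\Pi P_V|\le\sqrt d\,\sigma_Z$. Since $(B-\zeta)\Pi=B-\zeta$, we have
\[
B+\nabla\varphi\,T-\zeta=(B+\nabla\varphi-\zeta)\Pi-\nabla\varphi\,\Pi P_V.
\]
For $t>0$ and $y\in(0,1)^d$ define
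\[
\varphi_B(x):=t\varphi(y+Tx/t),\qquad\zeta_B(x):=\zeta(y+Tx/t).
\]
By averaging over $y$, for each $t$ we find $y$ with
\[
\int_{U_B}|B+\nabla\varphi_B-\zeta_B|^p\,dx\le C(\eta+\pi(B))|U_B|.
\]
For $\rho_B\in C_c^\infty(U_B;[0,1])$ we have
\[
|\nabla(\rho_B\varphi_B)-\nabla\varphi_B|\le(1-\rho_B)\|\nabla\varphi\|_{L^\infty}+t\|\varphi\|_{L^\infty}|\nabla\rho_B|.
\]
Choosing first $\rho_B$ and then $t$, we obtain the same integral bound for $\rho_B\varphi_B$, with a larger $C$.

Set $u:=Fx+v+\sum_B\rho_B\varphi_B$, and $\chi:=\zeta_B$ on $U_B$. Let $\nu\in V$ be a unit vector. Each $\zeta_B$ is constant on lines parallel to $\nu$. So on almost every such line, $\chi$ changes only where $\xi$ jumps, and slicing gives $\|D_\nu\chi\|_{TV(\Omega)}\le\diam(\K)\,\mathcal S_V(\xi)$. Therefore
\[
E_{\epsilon,V}(u,\chi)\le C\int_\Omega\big(|\nabla v-\xi|^p+\pi(F+\xi)+\eta\big)\,dx+C\epsilon\,\mathcal S_V(\xi).
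\]
Letting $\eta\to0$ proves the claim.
\end{proof}

Call $g$ \emph{sublinear} if it is a finite sum $g(\epsilon)=\sum_ic_i\epsilon^{\alpha_i}$ with $c_i\ge0$ and $\alpha_i\in[0,1)$. Below, constants may depend on the $\alpha_i$ but not on the $c_i$.

\begin{lem}\label{lem:cover}
Let $U$ be bounded and open, let $\lambda\ge1$, and suppose that
\[
|\{x\in U:\dist(x,\p U)\le r\}|\le C_0\min\{1,\lambda r\}\qquad\text{for all }r>0.
\]
If $g$ is sublinear, the maximal dyadic cubes $Q\subset U$ satisfy $\sum_Q|Q|\,g(\epsilon/\ell_Q)\le CC_0\,g(\epsilon\lambda)$.
\end{lem}

\begin{proof}
The cubes of side $\ell$ lie within distance $2\sqrt d\,\ell$ of $\p U$. Their total volume is thus at most $CC_0\min\{1,\lambda\ell\}$. Summing over dyadic $\ell$ gives $\sum_Q|Q|\ell_Q^{-\alpha}\le CC_0\lambda^\alpha$ for $\alpha\in(0,1)$. For $\alpha=0$ we use $|U|\le C_0$.
\end{proof}

The next lemma is a branching construction which is stopped at slope $\sigma$.

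\begin{lem}[Branching]\label{lem:branch}
Let $A$ lie in a $J$-box $R\subset\K^{qc}$. Let $g$ be sublinear, with $G_\epsilon(B)\le g(\epsilon)$ for all vertices $B$ of $R$ and all $\epsilon>0$. Let $\sigma\in(0,1]$ satisfy $\sigma\ge\sigma_J$ and $\pi\le\sigma^p$ on $R$. Then, for every integer $\lambda\ge1/\sigma$,
\[
G_\epsilon(A)\le C\big(\lambda^{-p}+\epsilon\sigma\lambda+g(\epsilon\lambda)\big).
\]
\end{lem}

\begin{proof}
Let $q:=2^{1/p}$, $\ell_i:=2^{-i}/\lambda$ and $t_i:=(2q)^{-i}$, so that $\ell_i/t_i=q^i/\lambda$. Let $I\in\N_0$ be minimal with $q^I\ge\sigma\lambda$. Then $q^I\le2\sigma\lambda$, and
\begin{equation}\label{eq:param}
t_I\le(\sigma\lambda)^{-p},\qquad I+1\le C\sigma\lambda,\qquad\ell_i\le2t_i\quad(0\le i\le I).
\end{equation}

\emph{Step 1: A planar pattern.} Given slopes $a<0<b$, the \emph{tooth} over an interval $[y,z]$ is the function $s\mapsto\min\{b(s-y),a(s-z)\}$. We define $w(s,t)$ on $[0,1]^2$ layer by layer.

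For $0\le i<I$, layer $i$ is the strip $t_{i+1}\le t\le t_i$. There, on each interval $[k\ell_i,(k+1)\ell_i]$, let $w(\cdot,t)$ consist of two teeth which meet at the point
\[
k\ell_i+\ell_{i+1}\frac{t_i-t}{t_i-t_{i+1}}.
\]
Layer $I$ is the strip $0\le t\le t_I$. There we set $w(s,t):=\min\{w_I(s),\,b\ell_It/t_I\}$, where $w_I$ has one tooth over each interval $[k\ell_I,(k+1)\ell_I]$.

The function $w$ is continuous and piecewise affine. It vanishes for $t=0$ and for $s\in\{0,1\}$. We have $\p_sw\in\{a,b\}$ for $t>t_I$, and $\p_sw\in\{a,0,b\}$ for $t<t_I$. In layer $i$ we have $|\p_tw|\le Cq^i/\lambda$. Hence
\begin{equation}\label{eq:el}
\int_{[0,1]^2}|\p_tw|^p\le C\lambda^{-p}\sum_{i=0}^I2^it_i\le C\lambda^{-p}.
\end{equation}

Layer $i$ consists of $1/\ell_i$ rectangles of width $\ell_i$ and height at most $t_i$. In each of them, $w$ is locally affine outside a bounded number of segments. Let $\Sigma$ be the union of these segments and of the sides of the rectangles, and let $(n_s,n_t)$ be its normal. Adding up the vertical and the horizontal extents of the segments gives
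\begin{equation}\label{eq:extent}
\int_\Sigma|n_s|\,d\mathcal H^1\le C\sum_{i=0}^I\frac{t_i}{\ell_i}\le C\lambda,\qquad
\int_\Sigma|n_t|\,d\mathcal H^1\le C(I+1)\le C\sigma\lambda.
\end{equation}
Moreover, the $r$-neighbourhood of $\Sigma$ in $[0,1]^2$ has area at most $C\lambda r$. Indeed, by \eqref{eq:param}, each layer with $t_i\ge r$ contributes at most $Crt_i/\ell_i$, and the other layers lie in $\{t\le r\}$.

\emph{Step 2: Lifting to the cube.} Write $R=\prod_j[a_j,b_j]$. If $A_{jj}\in\{a_j,b_j\}$, set $v_j:=0$. Otherwise $j\in J$. We then take $w$ from Step 1 with $a=a_j-A_{jj}$ and $b=b_j-A_{jj}$, and set
\[
v_j(x):=w\Big(x_j,\ \min_{i\ne j}\min\{x_i,1-x_i\}\Big),\qquad x\in[0,1]^d.
\]
The map $v$ vanishes on $\p(0,1)^d$, and we extend it by zero. The function $\xi:=\diag(\p_1v_1,\dots,\p_dv_d)$ is polyhedral, and $A+\xi\in R$. By \eqref{eq:el}, $\int|\nabla v-\xi|^p\le C\lambda^{-p}$.

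Let $\Gamma$ be the union of the cylinders
\[
\{x\in[0,1]^d:(x_j,x_i)\in\Sigma\},\qquad\{x\in[0,1]^d:(x_j,1-x_i)\in\Sigma\}
\]
over all $j$ with $v_j\not\equiv0$ and all $i\ne j$, where $\Sigma$ is the set belonging to $v_j$. Outside $\Gamma$, the function $\xi$ is locally constant. The normal of such a cylinder is $n=n_se_j\pm n_te_i$, so $|P_Vn|\le\sigma|n_s|+|n_t|$. By \eqref{eq:extent}, $\mathcal S_V(\xi)\le C\sigma\lambda$.

\emph{Step 3: Inserting the inner structures.} Let $U:=(t_I,1-t_I)^d\setminus\Gamma$, which is empty if $I=0$. By \eqref{eq:param},
\[
\int_{(0,1)^d\setminus U}\pi(A+\xi)\,dx\le2d\,t_I\sigma^p\le2d\lambda^{-p}.
\]
By Step 1, $U$ satisfies the assumption of Lemma \ref{lem:cover}. On each maximal dyadic cube $Q\subset U$, the function $A+\xi$ equals a vertex $B_Q$ of $R$. By \eqref{eq:trivial} and Lemma \ref{lem:cover},
\[
\sum_QG_\epsilon(B_Q,Q)\le Cg(\epsilon\lambda).
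\]
Choose finitely many of these cubes which cover $U$ up to arbitrarily small measure. On each of them, add to $(v,\xi)$ an almost optimal pair for $G_\epsilon(B_Q,Q)$. The resulting pair is admissible for $G_\epsilon(A)$. The claim follows from the triangle inequality in $L^p$, the subadditivity of $\mathcal S_V$, and the bound $\pi\le1$ on the uncovered part of $U$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $Z\subset J\subset[d]$, $n\in\N$ and $A\in\B^{n-1}(\B_J(\Rel_Z))$. Then $G_\epsilon(A)\le C(d,p,\K,n)\,g_n(\epsilon)$ for all $\epsilon>0$, where
\[
g_1(\epsilon):=\sigma_Z^p+(\epsilon\sigma_J)^{\frac p{p+1}},\qquad
g_n(\epsilon):=\sigma_Z^p+(\epsilon\sigma_J)^{\frac p{p+n}}+\epsilon^{\frac p{p+n-1}}\quad(n\ge2).
\]
\end{prop}

\begin{proof}
Let $n=1$. Then $A$ lies in a $J$-box $R$ with vertices in $\Rel_Z$. By Lemma \ref{lem:hulls}, $R\subset\Rel_J$, so $\pi\le\sigma_J^p$ on $R$. If $\epsilon\ge\sigma_J^p$, then \eqref{eq:trivial} gives $G_\epsilon(A)\le\sigma_J^p\le(\epsilon\sigma_J)^{p/(p+1)}$. Otherwise, we apply Lemma \ref{lem:branch} with
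\[
g\equiv\sigma_Z^p,\qquad\sigma=\sigma_J,\qquad\lambda=\lceil(\epsilon\sigma_J)^{-1/(p+1)}\rceil\ge1/\sigma_J.
\]

Now suppose that the claim holds for $n$, and let $A\in\B^n(\B_J(\Rel_Z))$. Since $g_n$ is sublinear, Lemma \ref{lem:branch} for a $[d]$-box and $\sigma=1$ gives
\[
G_\epsilon(A)\le C\big(\lambda^{-p}+\epsilon\lambda+g_n(\epsilon\lambda)\big)\qquad\text{for all }\lambda\in\N.
\]
Let $\delta:=\max\{(\epsilon\sigma_J)^{1/(p+n+1)},\epsilon^{1/(p+n)}\}$. If $\delta\ge1$, we use $G_\epsilon(A)\le1$. Otherwise, we take $\lambda=\lceil1/\delta\rceil$, so that $\epsilon\lambda\le2\delta^{p+n-1}$ and $\epsilon\lambda\sigma_J\le2\delta^{p+n}$. In both cases, $G_\epsilon(A)\le C(\sigma_Z^p+\delta^p)\le Cg_{n+1}(\epsilon)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:diag}]
Let $F\in\K^{qc}$, and let $m$ be a minimal element from Lemma \ref{lem:hulls} which attains \eqref{eq:Phi}. Set
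\[
\delta:=\Phi(\epsilon,V)^{1/p},\qquad Z:=\{j:\sigma_j\le\delta\},\qquad n:=\max\big(\{0\}\cup\{m_j:j\notin Z\}\big).
\]
Every $j$ with $m_j=\infty$ lies in $Z$. Hence $n$ is bounded in terms of $\K$ and $F$. Raising $m_j$ to $\infty$ for $j\in Z$ only enlarges $\K[m]$.

If $n=0$, it follows that $F\in\Rel_Z$, and $G_\epsilon(F,\Omega)\le|\Omega|\delta^p$.

If $n\ge1$, it follows that $F\in\B^{n-1}(\B_J(\Rel_Z))$, where $J:=Z\cup\{j:m_j=n\}$. The maximum $\sigma_J$ is attained at some $j\in J\setminus Z$. For this index, $\sigma_j>\delta$ and $\phi_n(\epsilon,\sigma_j)\le\delta^p$. Therefore
\[
\epsilon\sigma_J\le\delta^{p+n},\qquad\epsilon\le\delta^{p+n-1},
\]
and so $g_n(\epsilon)\le3\delta^p$. We fill $\Omega$ with its maximal dyadic cubes as in Step 3 above. Proposition \ref{prop:upper} and Lemma \ref{lem:cover} with $\lambda=1$ yield $G_\epsilon(F,\Omega)\le Cg_n(\epsilon)\le C\delta^p$.

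In both cases, Lemma \ref{lem:tilt} concludes the proof.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{thm:stair}]
By Theorem \ref{thm:diag}(1), it suffices to show that $F\in\K_N[m]$ if and only if
\[
m\ge m^*:=(\ell,\ell-1,\dots,1,0,\dots,0).
\]
We have $\Lambda_1(0)=A_1$, $\Lambda_j(0)=\Lambda_{j-1}(\frac12)$ for $j\ge2$, and $\Lambda_j(1)=A_{j+1}$. Hence $F\in\B_{\{\ell\}}\circ\dots\circ\B_{\{1\}}(\K_N)\subset\K_N[m^*]$.

For the converse, note that the functions $X\mapsto X_{ii}X_{jj}-X_{ij}X_{ji}-\frac12X_{jj}$, $i<j$, vanish on $\K_N$. By (Q1), a point of $\K_N^{qc}$ whose $j$-th entry is nonzero has all previous entries equal to $\frac12$. Thus $\K_N^{qc}\subset\bigcup_j\Lambda_j([0,1])$. In particular, a box contained in $\K_N^{qc}$ is a point or a subsegment of some $\Lambda_j([0,1])$.

Given $m$, let $S_k$ be as in \eqref{eq:Sk}. We prove by downward induction on $k$ that
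\begin{equation}\label{eq:claim}
S_k\cap\K_N^j\ne\emptyset\quad\Longrightarrow\quad m_i\ge k+j-i\ \text{ for all }i\le j.
\end{equation}
The wells are affinely independent, and a point of $\K_N^j$ has positive barycentric coordinates with respect to $A_1,\dots,A_{j+1}$. If it lies in $S_{n+1}$, then $A_1$ and $A_{j+1}$ belong to the same $J_\infty$-class. This means that $m_1=\dots=m_j=\infty$, which proves \eqref{eq:claim} for $k=n+1$.

Let $k\le n$ and suppose that $S_k$ meets $\K_N^j$. If $S_{k+1}$ does too, we use the induction hypothesis. Otherwise, $\Lambda_j([0,1])$ must be a $J_k$-box with both endpoints in $S_{k+1}$. Hence $m_j\ge k$. If $j\ge2$, then also $\Lambda_j(0)\in S_{k+1}\cap\K_N^{j-1}$, and the induction hypothesis gives $m_i\ge k+j-i$ for $i<j$. This proves \eqref{eq:claim}. The case $k=1$, $j=\ell$ gives $m\ge m^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
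Let $m^{(k)}$ have entries $\infty$ on $Z$ and $k$ elsewhere. Then $\K[m^{(k)}]=\B^k(\Rel_Z)$. Hence $\Phi=0$ if $n=0$, and $\Phi\le d\epsilon^{p/(p+n)}$ if $1\le n<\infty$.

Now let $M\in\N$ with $M\le n$. Since $F\notin\K[m^{(M-1)}]$, every $m$ with $F\in\K[m]$ has $m_j\ge M$ for some $j\notin Z$. Thus $\Phi\ge c\,\epsilon^{p/(p+M)}$ for $\epsilon<1$. The claims follow from Theorem \ref{thm:diag}(2).
\end{proof}

\section{Arbitrary wells -- Proof of Theorem \ref{thm:comp}}\label{sec:comp}

We fix one of the models (a)--(c), a finite set of wells $\K$ and $\nu\in\mathbb S^{d-1}$, and we write $\kappa:=\kappa_\nu$.

\subsection{Qualitative rigidity}
We use the following special case of \cite[Theorem 1]{L13}.
\begin{enumerate}
\item[(L)] Let $u,v$ be Lipschitz maps from a cube in $\R^d$ to $\R^d$. Assume that their Jacobian determinants are bounded below by a positive constant and that $\nabla u^T\nabla u=\nabla v^T\nabla v$ a.e. Then $\nabla v=R\nabla u$ a.e.\ for a constant $R\in SO(d)$.
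\end{enumerate}

\begin{lem}\label{lem:rigid}
Let $Q=(0,1)^d$ and $\eta\in(0,1)$. There is $\gamma\in(0,1)$ with the following property. If $u\in W^{1,p}(Q;\R^d)$ and $\chi\in L^\infty(Q;\K)$ satisfy
\[
\int_QW(\nabla u,\chi)\,dx+\|D_\nu\chi\|_{TV(Q)}<\gamma,
\]
then $\kappa\circ\chi$ is constant on a set of measure greater than $1-\eta$.
\end{lem}

\begin{proof}
Suppose that $(u_i,\chi_i)$ is a sequence of counterexamples whose energies tend to zero. Fix a cube $Q'\Subset Q$ with $|Q'|>1-\eta$, and $H>0$ with $Q'+[0,H]\nu\subset Q$. It suffices to show that a subsequence of $\kappa\circ\chi_i$ converges in $L^1(Q')$ to a continuous function. Indeed, the limit takes values in the finite set $\kappa(\K)$ and is therefore constant, which gives a contradiction.

By \eqref{eq:shift},
\begin{equation}\label{eq:inv}
\sup_{0\le h\le H}\|\chi_i(\cdot+h\nu)-\chi_i\|_{L^1(Q')}\to0.
\end{equation}

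\emph{Step 1: Models (a) and (b).} Let
\[
w_i:=\frac{u_i(\cdot+H\nu)-u_i}{H}=\fint_0^H\p_\nu u_i(\cdot+h\nu)\,dh.
\]
In model (a), \eqref{eq:inv} gives $\nabla w_i\to0$ and $w_i-\kappa\circ\chi_i\to0$ in $L^1(Q')$. In model (b), it gives $\nabla w_i+\nabla w_i^T\to0$ and $w_i\cdot\nu-\kappa\circ\chi_i\to0$ in $L^1(Q')$. We apply Poincar\'e's inequality in the first case, and the Korn--Poincar\'e inequality in $L^1$ \cite[Chapter II]{T85} in the second. In both cases there are affine functions $a_i$ with $\kappa\circ\chi_i-a_i\to0$ in $L^1(Q')$. The $a_i$ are bounded in $L^1(Q')$, so a subsequence converges to an affine function.

\emph{Step 2: Model (c), comparison of translates.} Since $\bigcup_{A\in\K}SO(d)A$ is bounded, Lipschitz truncation \cite[Proposition A.1]{FJM02} lets us assume that the $u_i$ are uniformly Lipschitz. We still have $\dist(\nabla u_i,SO(d)\chi_i)\to0$ in $L^1(Q)$. After subtracting constants and passing to a subsequence, $u_i\to u$ uniformly.

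Set $\theta_i:=\det\chi_i\ge c>0$. Then $\det\nabla u_i-\theta_i\to0$ in $L^1$. By weak continuity of the Jacobian, $\theta_i\overset*\rightharpoonup\theta:=\det\nabla u$, and so $\theta\ge c$.

Fix $h\in[0,H]$. On $Q'$, let $v_i:=u_i(\cdot+h\nu)$ and $v:=u(\cdot+h\nu)$. By \eqref{eq:inv}, there are measurable maps $R_i:Q'\to SO(d)$ with
\[
\nabla v_i-R_i\nabla u_i\to0\quad\text{in }L^1(Q').
\]
In particular, $\det\nabla v=\theta$. Each entry of $\nabla v_i(\cof\nabla u_i)^T$ is the Jacobian of a map obtained from $u_i$ by replacing one component with a component of $v_i$. These entries thus converge weakly-$*$ to those of $\nabla v(\cof\nabla u)^T$. It follows that
\[
\theta_iR_i\overset*\rightharpoonup\theta R,\qquad R:=\nabla v\,(\nabla u)^{-1}\in L^\infty(Q';\R^{d\times d}).
\]
Since $\det R=1$, the arithmetic-geometric mean inequality gives $|R|^2\ge d$. Consequently,
\[
\int_{Q'}\theta_i|R_i-R|^2\,dx=\int_{Q'}\theta_i\big(d-2R_i:R+|R|^2\big)\,dx\longrightarrow\int_{Q'}\theta\,(d-|R|^2)\,dx\le0.
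\]
Hence $R_i\to R$ in $L^2(Q')$, and $R\in SO(d)$ a.e. By (L), $R$ is a constant rotation $R^h$. We have shown that
\begin{equation}\label{eq:screw}
\nabla u_i(\cdot+h\nu)-R^h\nabla u_i\to0\quad\text{in }L^1(Q')\qquad\text{for every }h\in[0,H].
\end{equation}

\emph{Step 3: Model (c), conclusion.} We have $R^h=\fint_{Q'}\nabla u(x+h\nu)\nabla u(x)^{-1}\,dx$. So $R^h$ is continuous in $h$, and $R^0=\Id$. After decreasing $H$, the matrix $X:=\int_0^HR^h\,dh$ is invertible. Apply the matrices in \eqref{eq:screw} to $\nu$ and integrate over $h$. By dominated convergence,
\[
u_i(\cdot+H\nu)-u_i-X\p_\nu u_i\to0\quad\text{in }L^1(Q').
\]
Thus $\p_\nu u_i$ converges in $L^1(Q')$ to the continuous function $X^{-1}(u(\cdot+H\nu)-u)$. Since $|\p_\nu u_i|-\kappa\circ\chi_i\to0$ in $L^1$, the proof is complete.
\end{proof}

\subsection{A quantitative estimate}
Let $\gamma$ be the constant from Lemma \ref{lem:rigid} for $\eta:=2^{-d-1}$. Given $\epsilon>0$ and a pair $(u,\chi)$ of finite energy, consider the measure
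\[
\mu:=W(\nabla u,\chi)\,dx+\epsilon|D_\nu\chi|\quad\text{on }\Omega.
\]

\begin{lem}\label{lem:CZ}
Every cube $Q\subset\Omega$ with $\ell_Q\le\epsilon$ satisfies
\[
\min_{z\in\kappa(\K)}|Q\cap\{\kappa\circ\chi\ne z\}|\le\gamma^{-1}\mu(Q).
\]
\end{lem}

\begin{proof}
Call a cube $P\subset Q$ \emph{mixed} if no value of $\kappa\circ\chi$ has volume fraction greater than $1-\eta$ in $P$. By Lemma \ref{lem:rigid} and scaling, a mixed cube satisfies
\[
\gamma|P|\le\int_PW(\nabla u,\chi)\,dx+\ell_P|D_\nu\chi|(P)\le\mu(P).
\]
If $Q$ is mixed, we are done. Otherwise, there is $z$ such that $Y:=Q\cap\{\kappa\circ\chi\ne z\}$ has volume fraction less than $\eta$ in $Q$. Consider the maximal cubes $P$, obtained from $Q$ by repeated bisection, in which $Y$ has volume fraction greater than $\eta$. They are disjoint and cover almost all of $Y$. By maximality, this fraction is at most $2^d\eta=\frac12$ in each of them. So they are all mixed, and $|Y|\le\sum_P|P|\le\gamma^{-1}\mu(Q)$.
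\end{proof}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
\emph{Part (1).} If $\epsilon\ge1$, set $\ell:=1$. Otherwise, set $\ell:=\lceil2/\epsilon\rceil^{-1}\in[\epsilon/3,\epsilon/2]$. Divide $\Omega$ into cubes $Q$ of side $\ell$. For each of them, choose $A_Q\in\K$ such that $z_Q:=\kappa(A_Q)$ is a most frequent value of $\kappa\circ\chi$ in $Q$. On $Q$, let $\tilde\chi:=\chi$ where $\kappa\circ\chi=z_Q$, and $\tilde\chi:=A_Q$ elsewhere.

By Lemma \ref{lem:CZ}, $|\{\tilde\chi\ne\chi\}|\le\gamma^{-1}\mu(\Omega)$. Since $W(X,B)\le C(W(X,A)+1)$ for $A,B\in\K$, we obtain
\[
\int_\Omega W(\nabla u,\tilde\chi)\,dx\le C\mu(\Omega).
\]

The function $\kappa\circ\tilde\chi$ equals $z_Q$ on $Q$. If $\epsilon\ge1$, it is constant and the proof is complete. Let $\epsilon<1$, and let $Q,Q'$ share a face and satisfy $z_Q\ne z_{Q'}$. They lie in a cube $\hat Q\subset\Omega$ of side $2\ell\le\epsilon$ which is composed of grid cubes. Any value $z$ differs from $z_Q$ or from $z_{Q'}$, and it then occupies at most half of the corresponding cube. Lemma \ref{lem:CZ} therefore gives $\ell^d/2\le\gamma^{-1}\mu(\hat Q)$. As we sum over all such pairs, the cubes $\hat Q$ have bounded overlap. Hence
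\[
\epsilon\|D(\kappa\circ\tilde\chi)\|_{TV(\Omega)}\le C\ell^d\,\#\{\text{such pairs}\}\le C\mu(\Omega).
\]

\emph{Part (2).} For wells $A\ne B$, the set
\[
\mathcal Z_{A,B}:=\{x\in\R^d:\kappa_x(A)=\kappa_x(B)\}
\]
is the kernel of a nonzero linear map or the zero set of a nonzero quadratic form. It thus meets $\mathbb S^{d-1}$ in a closed null set. If $\kappa$ is injective on $\K$, then $\|D\tilde\chi\|_{TV(\Omega)}\le C\|D(\kappa\circ\tilde\chi)\|_{TV(\Omega)}$. So the second inequality in \eqref{eq:equiv} follows from (1). The first one is immediate.

\emph{Part (3).} Let $A\ne B$ and $\nu\in\mathcal Z_{A,B}$. The two wells form a stress-free interface along a hyperplane $\Pi$ through the origin if and only if $\Pi\subset\mathcal Z_{A,B}$. Indeed, let $n$ be the normal of $\Pi$. In model (a), this inclusion means that $A-B=a\otimes n$ for some $a$. In model (b), it means that $A-B$ is the symmetric part of such a matrix. In model (c), it means that $RA=B$ on $\Pi$ for some $R\in SO(d)$.

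If $A$ and $B$ are compatible, then $\mathcal Z_{A,B}$ contains a hyperplane. It is then a union of at most two hyperplanes, because a quadratic form which vanishes on a hyperplane is a product of two linear forms. If $d=2$, then $\R\nu$ is itself a hyperplane. In either case, $\nu\in\Pi\subset\mathcal Z_{A,B}$ for some hyperplane $\Pi$.

Let $u$ be the corresponding stress-free map with one interface, parallel to $\Pi$, through the centre of $\Omega$. Then $I_\epsilon^\nu(u)=0$. If also $I_\epsilon^{\rm iso}(u)=0$, compactness in $BV$ would give a constant $\chi$ with $W(\nabla u,\chi)=0$ a.e. This is impossible, since $A\ne B$.
\end{proof}

\begin{rmk}
On a bounded Lipschitz domain and for $\epsilon\le1$, parts (1) and (2) hold with an additional term $C\epsilon$ on the right-hand side. One uses only the grid cubes whose threefold enlargement lies in $\Omega$. On the rest of $\Omega$, which has measure $O(\epsilon)$ and perimeter $O(1)$, one takes $\tilde\chi$ constant.
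\end{rmk}

\begin{thebibliography}{RTTZ25}

\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[BJ87]{BJ87} J.~M.~Ball, R.~D.~James, Fine phase mixtures as minimizers of energy, \emph{Arch. Ration. Mech. Anal.} 100 (1987), 13--52.

\bibitem[BJ15]{BJ15} J.~M.~Ball, R.~D.~James, Incompatible sets of gradients and metastability, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 1363--1416.

\bibitem[CM26]{CM26} S.~Conti, O.~Misiats, Scaling laws for linear-elastic two-variant martensitic phase transitions in general domains, arXiv:2611.04329.

\bibitem[DF20]{DF20} E.~Davoli, M.~Friedrich, Two-well rigidity and multidimensional sharp-interface limits for solid-solid phase transitions, \emph{Calc. Var. Partial Differential Equations} 59 (2020), 44.

\bibitem[DLS06]{DLS06} C.~De Lellis, L.~Sz\'ekelyhidi Jr., Simple proof of two-well rigidity, \emph{C. R. Math. Acad. Sci. Paris} 343 (2006), 367--370.

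\bibitem[FJM02]{FJM02} G.~Friesecke, R.~D.~James, S.~M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem[HMR26]{HMR26} T.~Hofmann, L.~Machill, A.~R\"uland, On energy scaling laws for singular perturbation problems with three-well elastic $p$-energies without gauges, arXiv:2612.03823.

\bibitem[KM94]{KM94} R.~V.~Kohn, S.~M\"uller, Surface energy and microstructure in coherent phase transitions, \emph{Comm. Pure Appl. Math.} 47 (1994), 405--435.

\bibitem[Lor01]{L01} A.~Lorent, An optimal scaling law for finite element approximations of a variational problem with non-trivial microstructure, \emph{M2AN Math. Model. Numer. Anal.} 35 (2001), 921--934.

\bibitem[Lor13]{L13} A.~Lorent, On functions whose symmetric part of gradient agree and a generalization of Reshetnyak's compactness theorem, \emph{Calc. Var. Partial Differential Equations} 48 (2013), 625--665; arXiv:1105.3993.

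\bibitem[Mac26]{Ma26} L.~Machill, Sharper energy scaling bounds of the singularly perturbed Tartar square, arXiv:2611.09500.

\bibitem[MR25]{MR25} L.~Machill, A.~R\"uland, The energy scaling behaviour of singular perturbation models of staircase type in linearized elasticity for higher order laminates, arXiv:2511.11102.

\bibitem[M\"ul99a]{M99} S.~M\"uller, Variational models for microstructure and phase transitions, in \emph{Calculus of variations and geometric evolution problems}, Lecture Notes in Math. 1713, Springer, 1999, 85--210.

\bibitem[M\"ul99b]{M99b} S.~M\"uller, Rank-one convexity implies quasiconvexity on diagonal matrices, \emph{Internat. Math. Res. Notices} (1999), no.~20, 1087--1095.

\bibitem[RT22]{RT22} A.~R\"uland, A.~Tribuzio, On the energy scaling behaviour of a singularly perturbed Tartar square, \emph{Arch. Ration. Mech. Anal.} 243 (2022), 401--431.

\bibitem[RT23]{RT23} A.~R\"uland, A.~Tribuzio, On the energy scaling behaviour of singular perturbation models with prescribed Dirichlet data involving higher order laminates, \emph{ESAIM Control Optim. Calc. Var.} 29 (2023), 68.

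\bibitem[RTTZ25]{RTTZ25} A.~R\"uland, C.~Tissot, A.~Tribuzio, C.~Zillinger, On surface energies in scaling laws for singular perturbation problems for martensitic phase transitions, arXiv:2507.06773.

\bibitem[Tem85]{T85} R.~Temam, \emph{Mathematical problems in plasticity}, Gauthier-Villars, 1985.

\end{thebibliography}

\end{document}
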